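\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\d}{\,{\rm d}}
\newcommand{\Dal}{\partial_t^\alpha}
\newcommand{\Dtau}{\bar\partial_\tau^\alpha}
\newcommand{\Uad}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbf B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\title{Optimal Convergence Rates for the Numerical Recovery\\ of a Diffusion Coefficient in Subdiffusion}
\author{Claude}
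\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a space-dependent diffusion coefficient in a subdiffusion equation from distributed data with $L^2$ noise of size $\delta$. For regularized output least squares, discretized by linear finite elements and backward Euler convolution quadrature, Jin and Zhou obtained the rate $O(\delta^{1/4})$ in a weighted $L^2$ error measure. We add the gradient jumps of the discrete coefficient to their $H^1$ penalty and prove the rate $O(\delta^{1/2})$ in the same measure, under weaker assumptions and in dimensions up to three. We also show that no reconstruction method has a better worst-case rate. For the unmodified penalty and a somewhat smoother source, we prove the rate $O(\delta^{1/3})$, which improves to $O(\delta^{1/2})$ under an explicit compatibility condition on the coefficient. For such sources the same rates hold in $L^1$ with a weight that is always nonnegative, and this yields unweighted estimates without sign conditions on the data. The proofs rest on a negative norm estimate for a transport operator and on commutator identities.
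\end{abstract}

\noindent\textbf{Key words.} diffusion coefficient, subdiffusion, output least squares, finite elements, optimal rate, commutator estimate

\smallskip
\noindent\textbf{AMS subject classifications.} 35R11, 35R30, 65M32, 65M60

\section{Introduction}\label{sec:intro}
Fix a bounded convex polyhedron $\Omega\subset\R^d$ with $d\in\{1,2,3\}$, a time $T>0$ and an order $\alpha\in(0,1)$. For a known source $f$ and initial state $u_0$, we write $u(q)$ for the solution of the subdiffusion problem
\begin{equation}\label{eqn:fde}
\left\{\begin{aligned}
\Dal u-\nabla\cdot(q\nabla u)&=f&&\text{in }\Omega\times(0,T],\\
u&=0&&\text{on }\partial\Omega\times(0,T],\\
u(0)&=u_0&&\text{in }\Omega,
\end{aligned}\right.
\end{equation}
in which $\Dal u(t)=\Gamma(1-\alpha)^{-1}\int_0^t(t-r)^{-\alpha}u'(r)\d r$ is the Caputo derivative. Equations of this type describe transport that is slowed down by trapping, as in heterogeneous aquifers; see \cite{Jin21} for the model and its solution theory.

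The inverse problem is to find a coefficient $q^\dag$ in
\[
\Uad=\{q\in H^1(\Omega):\ c_0\le q\le c_1\text{ a.e.}\},\qquad 0<c_0<c_1,
\]
from an observation $z^\delta$ of the state $u=u(q^\dag)$ that satisfies
\begin{equation}\label{eqn:noise}
\|z^\delta-u\|_{L^2(0,T;L^2(\Omega))}\le\delta .
\end{equation}
The data say nothing about $q^\dag$ in a region where $\nabla u$ vanishes, so errors are naturally measured with weights. Put
\begin{equation}\label{eqn:weights}
m=\int_0^T(T-t)\,q^\dag|\nabla u|^2\d t,\qquad a=\int_0^T(T-t)(f-\Dal u)u\d t,\qquad \mu=m+a,
\end{equation}
and
\begin{equation}\label{eqn:measures}
\cQ(q)=\int_\Omega\Big(\frac{q-q^\dag}{q^\dag}\Big)^2\mu\d x,\qquad
\cN(q)=\int_\Omega\Big|\frac{q-q^\dag}{q^\dag}\Big|\,m\d x,\qquad
\cE(q)=|\cQ(q)|^{\frac12}+\cN(q).
\end{equation}
Jin and Zhou \cite{JZ21a} analyzed output least squares with an $H^1(\Omega)$ seminorm penalty, discretized by linear finite elements and backward Euler convolution quadrature (CQ). Let $h$, $\tau$ and $\gamma$ be the mesh size, the time step and the regularization parameter. For $d\le2$, their main theorem, in its time-continuous form, states that a discrete minimizer $q_h^*$ satisfies
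\begin{equation}\label{eqn:JZ}
\cQ(q_h^*)\le c\big(h\gamma^{-1}\bar\eta+h\gamma^{-\frac12}+h^{-1}\gamma^{-\frac12}\bar\eta\big)\bar\eta,
\qquad \bar\eta=\delta+h^2|\log h|+\tau^{\frac{1+\alpha}2}+\gamma^{\frac12}.
\end{equation}
Up to a logarithm, this gives $\cQ(q_h^*)^{1/2}=O(\delta^{1/4})$. They expected the bound to be suboptimal and left open how to reach the optimal one.

In this paper we determine the optimal rate and give schemes that attain it. We keep the finite element spaces and the time stepping of \cite{JZ21a}, and prove the following.
\begin{enumerate}
\item If the jumps of $\nabla q_h$ across element faces are added to the penalty, then $|\cQ(q_h^*)|^{1/2}=O(\delta^{1/2})$ for $d\le3$. The hypotheses are weaker than those of \eqref{eqn:JZ}, and the bound contains no negative power of $h$ (Theorem~\ref{thm:main}(i)).
\item No method has a better rate over the same class of problems (Theorem~\ref{thm:lower}).
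\item Let $q^\dag\in W^{2,4}(\Omega)$ and $f\in L^\infty(0,T;W^{1,4}(\Omega))$. Then the original penalty gives $\cE(q_h^*)=O(\delta^{1/3})$, and the augmented one gives $\cE(q_h^*)=O(\delta^{1/2})$ (Theorem~\ref{thm:main}(ii)). With $\gamma\sim\delta^{3/2}$ and a compatibility condition on $q^\dag$, the original penalty also attains $O(\delta^{1/2})$ (Theorem~\ref{thm:compat}).
\item Under the usual positivity condition $\mu\ge c\dist(\cdot,\partial\Omega)^\beta$, the $L^2(\Omega)$ error of the augmented scheme is $O(\delta^{2/(4+\beta)})$. The bounds on $\cN$ remain informative when $\mu$ changes sign, and give an unweighted rate under a condition on $u_0$ alone (Corollary~\ref{cor:unweighted}).
\end{enumerate}

The gain has a simple origin. The relative error $\rho=(q_h^*-q^\dag)/q^\dag$ satisfies $\cQ(q_h^*)=2(L\rho,\rho)$ for a first-order operator $L$. The proof of \eqref{eqn:JZ} bounds this pairing by the gradient of the state error, which is only known to be $O(\delta^{1/2})$. We bound $L\rho$ against $H^2$ test functions instead. This requires only the $L^2$ norm of the state error, which is $O(\delta)$. The difficulty is that $\rho$ is not such a test function and must be smoothed. Since $\mu$ may vanish or change sign, the smoothing error cannot be absorbed into the left-hand side. For the original penalty we show that it is of second order in the smoothing length, although $\rho$ is bounded only in $H^1(\Omega)$.

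We next describe related work. The identity for $\cQ$ goes back to Bonito et al.\ \cite{BCDPW17} in the elliptic case. After \cite{JZ21a}, the approach was developed for elliptic and parabolic equations \cite{JZ21b}, for space-time dependent coefficients in dimensions up to three \cite{JZ23}, and for terminal data \cite{JLQZ24}, most recently in the source-free case \cite{HJZ26}. These works treat other settings, some with much less data, but the exponent remains $1/4$, or $1/(4(1+\beta))$ in $L^2(\Omega)$ under the positivity condition. We know of no better rate for a discretization of the present problem. For elliptic equations, faster rates are known under structural hypotheses. Falk \cite{Falk83} proved the bound $O(h^r+\delta h^{-2})$ with higher order elements, for smooth states whose gradient has a positive component in a fixed direction. Deckelnick and Hinze \cite{DH12} obtained $O(\delta^{1/2})$ for matrix coefficients under a projected source condition. Theorem~\ref{thm:main} needs no hypothesis of either kind. For a zeroth-order coefficient, Chen, Lin and Yousept \cite{CLY26} recently doubled the previously known order. For the elliptic problem with white noise, Liu, Chang and Hu \cite{LCH26} found minimax rates for linear functionals. They also report a result of Rei\ss\ and Wang on the minimax $L^2$ rate near a constant coefficient on a ball.

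Several of our tools are borrowed. Testing with the sign of the coefficient error to get an $L^1$ bound with weight $|\nabla u|^2$ is an idea of Alessandrini \cite{Ale86}; see also \cite{BN18} for uniqueness with sign-changing sources. The commutator arguments follow the pattern of DiPerna and Lions \cite{DL89} and of Constantin, E and Titi \cite{CET94}. Gradient jump penalties were introduced for direct problems by Douglas and Dupont \cite{DD76}. Summation by parts for CQ is used as in \cite{JZ21a}.

Section~\ref{sec:cont} treats the regularity of the state and the operator $L$. Section~\ref{sec:fully} introduces the two schemes, and Section~\ref{sec:err} contains the error estimates. The lower bound is proved in Section~\ref{sec:lower}, and Section~\ref{sec:concl} lists what remains open.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$. Other norms are taken over $\Omega$ unless stated otherwise, and $\dist(x)=\dist(x,\partial\Omega)$. Constants $c$ may depend on $\Omega$, $T$, $\alpha$, $c_0$, $c_1$, the mesh regularity and upper bounds for the norms in the assumptions in force. They never depend on $h$, $\tau$, $\gamma$, $\delta$ or the discrete coefficient. Since $d\le3$, we have the embeddings $H^1\subset L^6$, $H^2\subset W^{1,4}$ and $W^{1,4}\subset C^{0,1/4}(\overline\Omega)$. Moreover, $H^2$ and $W^{1,4}$ are algebras, and $\|vw\|_{H^1}\le c\|v\|_{H^2}\|w\|_{H^1}$. We use these facts freely.

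\section{Analysis of the continuous problem}\label{sec:cont}

\subsection{Regularity of the state}
The first assumption is in force throughout the paper.

\begin{assumption}\label{ass:1}
$q^\dag\in\Uad\cap H^2(\Omega)\cap W^{1,\infty}(\Omega)$, $u_0\in H^2(\Omega)\cap H_0^1(\Omega)$, $f\in C^2([0,T];L^2(\Omega))$, and \eqref{eqn:noise} holds.
\end{assumption}

The estimate \eqref{eqn:JZ} requires in addition $q^\dag\in W^{2,\infty}(\Omega)$, fractional Sobolev regularity of $f$ in space, and two time derivatives of $z^\delta$. The second assumption is used only where it is named.

\begin{assumption}\label{ass:2}
$q^\dag\in W^{2,4}(\Omega)$ and $f\in L^\infty(0,T;W^{1,4}(\Omega))$.
\end{assumption}

Let $A=-\nabla\cdot(q^\dag\nabla\,\cdot\,)$ with the Dirichlet condition. Because $\Omega$ is convex and $q^\dag$ is Lipschitz, its domain is $H^2\cap H_0^1$, and $\|v\|_{H^2}\le c\|Av\|$ there. We set
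\[
g=f-\Dal u=Au,\qquad \B=\int_0^T(T-t)\,q^\dag u\nabla u\d t .
\]

\begin{lemma}\label{lem:reg}
For $t\in(0,T]$,
\begin{equation}\label{eqn:reg}
\|u(t)\|_{H^2}+t^\alpha\|\Dal u(t)\|_{H^2}+t^{1-\alpha}\|u'(t)\|+t^{1-\frac\alpha2}\|u'(t)\|_{H^1}+t^{2-\alpha}\|u''(t)\|\le c .
\end{equation}
Moreover, $m,a\in L^2(\Omega)$, $\B\in H_0^1(\Omega)^d$ and $\nabla\cdot\B=m-a$.
\end{lemma}
\begin{proof}
We recall the standard argument \cite[Chapter 6]{Jin21}. In terms of Mittag-Leffler functions, let $F(t)=E_{\alpha,1}(-t^\alpha A)$ and $E(t)=t^{\alpha-1}E_{\alpha,\alpha}(-t^\alpha A)$. Then $F'=-AE$, and the bound $|E_{\alpha,\nu}(-x)|\le c_\nu(1+x)^{-1}$ for $x\ge0$ gives, in operator norm,
\[
\|F(t)\|+t^\alpha\|AF(t)\|+t^{1-\alpha}\|E(t)\|+t^{1-\frac\alpha2}\|A^{\frac12}E(t)\|+t^{2-\alpha}\|E'(t)\|\le c.
\]
The solution is $u(t)=u_0+\int_0^tE(r)(f(t-r)-Au_0)\d r$. With $v_0=f(0)-Au_0$, it follows that
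\begin{gather*}
\Dal u(t)=F(t)v_0+\int_0^tF(r)f'(t-r)\d r,\qquad u'(t)=E(t)v_0+\int_0^tE(r)f'(t-r)\d r,\\
u''(t)=E'(t)v_0+E(t)f'(0)+\int_0^tE(r)f''(t-r)\d r .
\end{gather*}
These formulas and $Au=f-\Dal u$ prove \eqref{eqn:reg}. Hence $|\nabla u|^2$ and $gu$ are bounded in $L^2$, and $q^\dag u\nabla u$ is bounded in $(H_0^1)^d$, uniformly in $t$. Finally, $\nabla\cdot(q^\dag u\nabla u)=q^\dag|\nabla u|^2-gu$.
\end{proof}

The second derivatives of $u$ may be unbounded at corners and edges. In $\nabla\B$, however, they are multiplied by $u$, which vanishes there.

\begin{lemma}\label{lem:lip}
Under Assumption~\ref{ass:2}, we have $\|\nabla u(t)\|_{L^\infty}\le ct^{-\alpha/2}$, $\B\in W^{1,\infty}(\Omega)^d$, $a\in W_0^{1,4}(\Omega)$ and $m,\mu\in L^\infty(\Omega)$.
\end{lemma}
\begin{proof}
Fix $t\in(0,T]$ and $x\in\Omega$. By \eqref{eqn:reg}, $\|u(t)\|_{L^\infty}\le c$ and
\begin{equation}\label{eqn:g}
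\|g(t)\|_{C^{0,1/4}(\overline\Omega)}\le c\|g(t)\|_{W^{1,4}}\le ct^{-\alpha}.
\end{equation}
By convexity there is an affine function $l$ with $|\nabla l|=1$, $l>0$ in $\Omega$ and $l(x)=\dist(x)$. Let
\[
\psi=C_0(1-e^{-\lambda l}),\qquad C_0=1+2\sup_{\Omega\times(0,T]}|u|,\qquad \lambda=C_1t^{-\frac\alpha2}.
\]
If $C_1$ is large enough, independently of $x$ and $t$, then on $\Omega'=\Omega\cap\{l<1/\lambda\}$
\[
-\nabla\cdot(q^\dag\nabla\psi)=C_0\lambda(\lambda q^\dag-\nabla q^\dag\cdot\nabla l)e^{-\lambda l}\ge|g(t)| .
\]
Also $\psi\ge|u(t)|$ on $\partial\Omega'$. The comparison principle gives $|u(t)|\le\psi\le C_0\lambda l$ on $\Omega'$, and $|u(t)|\le C_0\lambda l$ is obvious on $\Omega\setminus\Omega'$. Therefore
\[
|u(x,t)|\le c\min\big(1,t^{-\frac\alpha2}\dist(x)\big)\qquad\text{for all }x\in\Omega .
\]
Now let $r=\min(\dist(x)/2,t^{\alpha/2})$. On the ball with center $x$ and radius $r$ we have $|u(t)|\le crt^{-\alpha/2}$. Since $q^\dag\in C^{1,1/4}(\overline\Omega)$, the interior Schauder estimate \cite[Theorem 6.2]{GT01} and \eqref{eqn:g} yield
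\[
r|\nabla u(x,t)|+r^2|\nabla^2u(x,t)|\le c\big(rt^{-\frac\alpha2}+r^2t^{-\alpha}\big)\le crt^{-\frac\alpha2}.
\]
Thus $|\nabla u|^2+|u||\nabla^2u|\le ct^{-\alpha}$. In addition, $gu$ vanishes on $\partial\Omega$ and $\|gu\|_{W^{1,4}}\le ct^{-\alpha}$. Integration in time completes the proof.
\end{proof}

\subsection{A transport operator}
Define
\[
L\rho=a\rho-\B\cdot\nabla\rho .
\]
By Lemma~\ref{lem:reg}, $L$ is bounded from $H^1$ to $L^1$. For $\rho\in W^{1,\infty}$ and $v\in H^2$, integration by parts gives
\begin{align}
(L\rho,v)&=\int_0^T(T-t)\big(\rho q^\dag\nabla u,\nabla(vu)\big)\d t,\label{eqn:L-weak}\\
2(L\rho,\rho)&=\int_\Omega(2a+\nabla\cdot\B)\rho^2\d x=\int_\Omega\mu\rho^2\d x.\label{eqn:L-energy}
\end{align}
The second formula is the identity used in \cite{BCDPW17,JZ21a}. Note that $v$ need not satisfy any boundary condition.

We extend $\B$, $a$, $m$ and $\mu$ by zero to $\R^d$. The relation $\nabla\cdot\B=m-a$ and the regularity in Lemmas~\ref{lem:reg} and~\ref{lem:lip} then hold on $\R^d$. We extend $\rho$ by Stein's operator \cite[Chapter VI]{Stein70}, which is bounded on $H^1$, $H^2$ and $L^\infty$ simultaneously. Let $k\ge0$ be a smooth even function with integral one, supported in the unit ball, and write
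\[
k_\eps=\eps^{-d}k(\cdot/\eps),\qquad \psi_\eps=k_\eps*\psi,\qquad D_y\psi=\psi(\cdot-y)-\psi .
\]
The next result reduces both error measures to pairings of $L\rho$ with smooth functions.

\begin{proposition}\label{prop:moll}
Let Assumption~\ref{ass:2} hold and $0<\eps\le1$.
\begin{itemize}
\item[\rm(i)] For $\rho\in H^1(\Omega)$, we have $|(L\rho,\rho-\rho_\eps)|\le c\eps^2\|\rho\|_{H^1}^2$.
\item[\rm(ii)] For $s\in\{1,2\}$ and $\rho\in H^s(\Omega)$, there is a smooth $v$ with $\|\nabla^jv\|_{L^\infty}\le c\eps^{-j}$ for $j=0,1,2$, such that
\[
\int_\Omega m|\rho|\d x\le(L\rho,v)+c\eps^s\|\rho\|_{H^s}.
\]
\end{itemize}
\end{proposition}
\begin{proof}
In this proof all integrals and norms are over $\R^d$.

(i) Since $k$ is even,
\[
(L\rho,\rho-\rho_\eps)=\frac12\int k_\eps(y)\,(D_yL\rho,D_y\rho)\d y .
\]
We have $D_yL\rho=LD_y\rho+\rho(\cdot-y)D_ya-\nabla\rho(\cdot-y)\cdot D_y\B$. Integrating by parts as in \eqref{eqn:L-energy}, we get
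\begin{equation}\label{eqn:comm}
(D_yL\rho,D_y\rho)=\frac12\int\mu(D_y\rho)^2\d x+\big(\rho(\cdot-y)D_ya,D_y\rho\big)-\big(\nabla\rho(\cdot-y)\cdot D_y\B,D_y\rho\big).
\end{equation}
Here $\|D_y\rho\|\le|y|\|\nabla\rho\|$. By Lemma~\ref{lem:lip}, $\mu$ is bounded and $\|D_ya\|_{L^4}+\|D_y\B\|_{L^\infty}\le c|y|$. So each of the three terms is at most $c|y|^2\|\rho\|_{H^1}^2$ in modulus.

(ii) For $\phi,\psi\in L^2$ we use the following form of the identity in \cite{CET94}:
\[
(\phi\psi)_\eps-\phi_\eps\psi_\eps=\frac12\iint k_\eps(y)k_\eps(y')\,(D_y\phi-D_{y'}\phi)(D_y\psi-D_{y'}\psi)\d y\d y' .
\]
The $L^1$ norm of this function is at most $\frac12\sup_{|y|\le2\eps}\|D_y\phi\|\|D_y\psi\|$. We apply this to the pairs $(a,\rho)$ and $(\B_i,\partial_i\rho)$, using $\|D_y\nabla\rho\|\le c|y|^{s-1}\|\rho\|_{H^s}$. With $\sigma=\rho_\eps$, the result is
\[
(L\rho)_\eps=a_\eps\sigma-\B_\eps\cdot\nabla\sigma+R,\qquad \|R\|_{L^1}\le c\eps^s\|\rho\|_{H^s}.
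\]
Let $v=(\sign\sigma)_\eps$, which has the stated bounds. Since $\nabla|\sigma|=\sign(\sigma)\nabla\sigma$ and $a_\eps+\nabla\cdot\B_\eps=m_\eps$,
\[
(L\rho,v)=\int(L\rho)_\eps\sign\sigma\d x\ge\int m_\eps|\sigma|\d x-\|R\|_{L^1}.
\]
As $m$ and $k$ are nonnegative,
\[
\int m_\eps|\sigma|\d x=\int m\,|\sigma|_\eps\d x\ge\int m|\sigma_\eps|\d x\ge\int m|\rho|\d x-\|m\|\|\rho-\sigma_\eps\| .
\]
Finally, $\|\rho-\sigma_\eps\|\le2\|\rho-\rho_\eps\|\le c\eps^s\|\rho\|_{H^s}$, because the first moments of $k$ vanish.
\end{proof}

\section{Numerical approximation}\label{sec:fully}

\subsection{The discrete schemes}
Let $\mathcal T_h$ belong to a shape regular, quasi-uniform family of conforming simplicial meshes of $\Omega$, with maximal diameter $h\le1$. Let $V_h$ be the space of continuous piecewise linear functions, $X_h=V_h\cap H_0^1$ and $\Uad_h=V_h\cap\Uad$. The $L^2$ projection $P_h$ onto $X_h$ and the nodal interpolant $q_I\in\Uad_h$ of $q^\dag$ satisfy
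\begin{gather}
\|v-P_hv\|+h\|\nabla(v-P_hv)\|\le ch^2\|v\|_{H^2},\qquad v\in H^2\cap H_0^1,\label{eqn:Ph}\\
\|q^\dag-q_I\|+h\|\nabla(q^\dag-q_I)\|+h\|q^\dag-q_I\|_{L^\infty}\le ch^2.\label{eqn:Ih}
\end{gather}

Let $\tau=T/N\le1$, $t_n=n\tau$ and $u^n=u(t_n)$. For a sequence in $L^2(\Omega)$ we write $\|y\|_{\ell^p}=(\tau\sum_{n=1}^N\|y^n\|^p)^{1/p}$. Define the weights $b_j^{(\nu)}$ and the backward Euler CQ by
\[
(1-\xi)^\nu=\sum_{j\ge0}b_j^{(\nu)}\xi^j,\qquad \Dtau y^n=\tau^{-\alpha}\sum_{j=0}^nb_{n-j}^{(\alpha)}y^j .
\]
We have $b_0^{(\alpha)}=1$, $b_j^{(\alpha)}<0$ for $j\ge1$, and $\sum_{j\ge1}|b_j^{(\alpha)}|=1$. Hence the Cauchy--Schwarz inequality gives
\begin{equation}\label{eqn:cq-pos}
\sum_{n=1}^N(\Dtau y^n,y^n)\ge0\qquad\text{if }y^0=0 .
\end{equation}
For fixed $\nu>0$, Stirling's formula gives
\begin{equation}\label{eqn:stirling}
0<b_j^{(-\nu)}=\frac{\Gamma(j+\nu)}{\Gamma(\nu)\,j!}=\frac{(j+1)^{\nu-1}}{\Gamma(\nu)}\Big(1+O\Big(\frac1{j+1}\Big)\Big).
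\end{equation}

For $q_h\in\Uad_h$, the discrete state $U^n=U^n(q_h)\in X_h$ is defined by $U^0=P_hu_0$ and
\begin{equation}\label{eqn:fully}
(\Dtau(U^n-U^0),\chi)+(q_h\nabla U^n,\nabla\chi)=(f(t_n),\chi),\qquad\chi\in X_h,\ 1\le n\le N.
\end{equation}
Let $[\nabla q_h]_S$ be the constant jump of $\nabla q_h$ across an interior face $S$. Let $|S|$ be the measure of the face, with $|S|=1$ if $d=1$. We consider the penalties
\[
R_1(q_h)=\|\nabla q_h\|^2,\qquad R_2(q_h)=\|\nabla q_h\|^2+|q_h|_{2,h}^2,\qquad
|q_h|_{2,h}^2=\sum_S\frac{|S|}h\,\big|[\nabla q_h]_S\big|^2 .
\]
With $z^n=\tau^{-1}\int_{t_{n-1}}^{t_n}z^\delta\d t$ and $s\in\{1,2\}$, the reconstruction $q_h^*$ is any global solution of
\begin{equation}\label{eqn:min}
\min_{q_h\in\Uad_h}\ \frac12\|U(q_h)-z\|_{\ell^2}^2+\frac\gamma2R_s(q_h).
\end{equation}
A solution exists, since the functional is continuous and $\Uad_h$ is compact. The case $s=1$ is the method of \cite{JZ21a}; see Remark~\ref{rem:trap} about the sampling of the data. The case $s=2$ adds one sparse quadratic form and no unknowns.

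\subsection{Preliminary estimates}
The first lemma is a version of the familiar fact that $|\cdot|_{2,h}$ acts as an $H^2$ seminorm on $V_h$.

\begin{lemma}\label{lem:jump}
We have $R_2(q_I)\le c$. For each $q_h\in V_h$ there is $\tilde q\in H^2(\Omega)$ with
\begin{equation}\label{eqn:lift}
\|q_h-\tilde q\|+h\|\nabla(q_h-\tilde q)\|+h^2\|\nabla^2\tilde q\|\le ch^2|q_h|_{2,h},
\end{equation}
and moreover $\|\nabla q_h\|_{L^3}\le cR_2(q_h)^{1/2}$.
\end{lemma}
\begin{proof}
For a face $S$ of an element $K$, the scaled trace inequality and the local interpolation estimate give $\|\nabla(q_I|_K-q^\dag)\|_{L^2(S)}^2\le ch\|\nabla^2q^\dag\|_{L^2(K)}^2$. As $\nabla q^\dag$ has no jumps, summation and \eqref{eqn:Ih} prove $R_2(q_I)\le c$.

Let $p_K$ be the affine function that equals $q_h$ on $K$. Take a smooth partition of unity $\{\vartheta_K\}$ on $\overline\Omega$ such that $\vartheta_K$ is supported within distance $2h$ of $K$ and $|\nabla^i\vartheta_K|\le ch^{-i}$ for $i\le2$. Set $\tilde q=\sum_K\vartheta_Kp_K$.

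Suppose that $\vartheta_{K'}$ does not vanish identically on $K$. By convexity, a generic segment from $K$ to $K'$ lies in $\Omega$ and passes through a bounded number of elements, consecutive ones sharing a face. For two elements with a common face $S$, the difference of their affine functions vanishes on $S$ and has gradient $\pm[\nabla q_h]_S$. Let $J_K$ be the sum of $|[\nabla q_h]_S|$ over the interior faces within distance $4h$ of $K$. Then $|p_{K'}-p_K|+h|\nabla(p_{K'}-p_K)|\le chJ_K$ on $K$. Since $\tilde q-q_h=\sum_{K'}\vartheta_{K'}(p_{K'}-p_K)$ on $K$, we get
\[
|\nabla^i(\tilde q-q_h)|\le ch^{1-i}J_K\quad\text{on }K\quad(i=0,1,2),\qquad \sum_KJ_K^2\le ch^{2-d}|q_h|_{2,h}^2 .
\]
This proves \eqref{eqn:lift}. It also gives
\[
\|\nabla(\tilde q-q_h)\|_{L^3}\le ch^{\frac d3}\Big(\sum_KJ_K^2\Big)^{\frac12}\le ch^{1-\frac d6}|q_h|_{2,h}.
\]
The last assertion follows from this and $\|\nabla\tilde q\|_{L^3}\le c\|\nabla\tilde q\|_{H^1}$.
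\end{proof}

We need two facts about CQ. They are variants of lemmas in \cite[Section 4]{JZ21a}, and are proved under the present hypotheses in Appendix~\ref{app:cq}.

\begin{lemma}\label{lem:cq}
For $1\le n,j\le N$, let
\[
r^n=\Dtau(u^n-u_0)-\Dal u(t_n),\qquad Y^j=\tau^{-\alpha}\sum_{i=j}^Nb_{i-j}^{(\alpha)}(T-t_i)u^i .
\]
Then $\|r^n\|\le c\tau t_n^{-1}$ and $\|Y\|_{\ell^2}\le c$.
\end{lemma}

In particular,
\begin{equation}\label{eqn:r}
\|r\|_{\ell^1}\le c\|r\|_{\ell^{2/(1+\alpha)}}\le c\tau^{\frac{1+\alpha}2}.
\end{equation}
The next lemma shows that the interpolant of $q^\dag$ fits the data well.

\begin{lemma}\label{lem:forward}
We have $\|U(q_I)-u\|_{\ell^2}\le c(h^2+\tau^{\frac{1+\alpha}2})$ and $\|u-z\|_{\ell^2}\le c(\delta+\tau^{\frac{1+\alpha}2})$.
\end{lemma}
\begin{proof}
Define $A_h$ on $X_h$ by $(A_hv_h,\chi)=(q_I\nabla v_h,\nabla\chi)$, and let $\Pi_h=A_h^{-1}P_hA$. For $v\in H^2\cap H_0^1$, the error $\zeta=v-\Pi_hv$ satisfies
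\[
(q_I\nabla\zeta,\nabla\chi)=((q_I-q^\dag)\nabla v,\nabla\chi),\qquad\chi\in X_h.
\]
Hence $\|\nabla\zeta\|\le ch\|v\|_{H^2}$ by \eqref{eqn:Ph} and \eqref{eqn:Ih}. With $\psi=A^{-1}\zeta$,
\begin{align*}
\|\zeta\|^2={}&((q^\dag-q_I)\nabla\zeta,\nabla\psi)+(q_I\nabla\zeta,\nabla(\psi-P_h\psi))\\
&+((q_I-q^\dag)\nabla v,\nabla(P_h\psi-\psi))+((q_I-q^\dag)\nabla v,\nabla\psi).
\end{align*}
Each term is at most $ch^2\|v\|_{H^2}\|\psi\|_{H^2}$; for the last one use H\"older's inequality with exponents $2,4,4$. Thus $\|v-\Pi_hv\|\le ch^2\|v\|_{H^2}$.

By \eqref{eqn:fde} and \eqref{eqn:fully}, $U^n(q_I)-P_hu^n=\xi_1^n+\xi_2^n$, where $\xi_1^0=\xi_2^0=0$ and
\[
\Dtau\xi_1^n+A_h\xi_1^n=A_h(\Pi_h-P_h)u^n,\qquad \Dtau\xi_2^n+A_h\xi_2^n=-P_hr^n .
\]
Test the first equation with $A_h^{-1}\xi_1^n$, sum over $n$, and apply \eqref{eqn:cq-pos} to $A_h^{-1/2}\xi_1$. This gives $\|\xi_1\|_{\ell^2}\le\|(\Pi_h-P_h)u\|_{\ell^2}\le ch^2$. Testing the second equation with $\xi_2^n$ and using the signs of the weights gives $\Dtau\|\xi_2^n\|\le\|r^n\|$. We convolve with the positive weights $b_j^{(-\alpha)}$ and use \eqref{eqn:stirling} to get
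\[
\|\xi_2^n\|\le c\tau\sum_{j=1}^nt_{n-j+1}^{\alpha-1}\|r^j\| .
\]
The sequence $t_n^{\alpha-1}$ is bounded in $\ell^{2/(2-\alpha)}$. Young's convolution inequality and \eqref{eqn:r} therefore give $\|\xi_2\|_{\ell^2}\le c\tau^{(1+\alpha)/2}$. Together with \eqref{eqn:Ph}, this proves the first assertion.

By \eqref{eqn:reg}, $u^n$ differs in $L^2$ from the mean of $u$ over $(t_{n-1},t_n)$ by at most $c\tau t_n^{\alpha-1}\le c\tau^{(1+\alpha)/2}t_n^{(\alpha-1)/2}$. The sequence of these means is within $\delta$ of $z$ in $\ell^2$, by \eqref{eqn:noise}. This proves the second assertion.
\end{proof}

\begin{remark}\label{rem:trap}
The bound \eqref{eqn:JZ} is stated for the variant of \eqref{eqn:min} with point values $z^n=z^\delta(t_n)$ and trapezoidal weights. Under the temporal smoothness of $z^\delta$ assumed there, the second assertion of Lemma~\ref{lem:forward} is the quadrature lemma of \cite[Section 4]{JZ21a}. We use the data only through that assertion, and the weights affect only constants. All our error estimates therefore hold for that variant too.
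\end{remark}

\section{Error estimates}\label{sec:err}
Throughout this section,
\[
\eta=\delta+h^2+\tau^{\frac{1+\alpha}2}+\gamma^{\frac12},\qquad M=\gamma^{-\frac12}\eta\ge1,\qquad
W(q_h)=\|U(q_h)-u\|_{\ell^2}+h^2+\tau^{\frac{1+\alpha}2}.
\]
We start from the bounds that follow from minimality.

\begin{lemma}\label{lem:apriori}
Every solution of \eqref{eqn:min} satisfies $W(q_h^*)\le c\eta$ and $R_s(q_h^*)^{1/2}\le cM$.
\end{lemma}
\begin{proof}
Comparison with $q_I$, the triangle inequality and Lemma~\ref{lem:forward} give
\begin{equation}\label{eqn:compare}
c^{-1}W(q_h^*)^2+\gamma R_s(q_h^*)\le c(\delta^2+h^4+\tau^{1+\alpha})+\gamma R_s(q_I).
\end{equation}
It remains to use $R_s(q_I)\le c$ from Lemma~\ref{lem:jump}.
\end{proof}

The following negative norm estimate is the key step. The inverse inequality is still used, but the factor $h^{-1}$ that it produces is cancelled by the approximation error of the test function.

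\begin{lemma}\label{lem:key}
Let $q_h\in\Uad_h$, $e=q_h-q^\dag$ and $\rho=e/q^\dag$. Then for all $v\in H^2(\Omega)$,
\[
|(L\rho,v)|\le cW(q_h)\Big(\big(1+\|\nabla e\cdot\nabla u\|_{\ell^2}\big)\|v\|_{H^2}+\|\nabla e\cdot\nabla v\|\Big).
\]
\end{lemma}
\begin{proof}
By \eqref{eqn:L-weak}, $(L\rho,v)=\int_0^T\Psi\d t$, where $\Psi(t)=(T-t)(e\nabla u,\nabla(vu))$. The box constraint and \eqref{eqn:reg} give $|\Psi'(t)|\le ct^{\alpha/2-1}\|v\|_{H^2}$, and so
\begin{equation}\label{eqn:quad}
\Big|(L\rho,v)-\tau\sum_{n=1}^N\Psi(t_n)\Big|\le\tau\int_0^T|\Psi'|\d t\le c\tau\|v\|_{H^2}.
\end{equation}
Put $w^n=U^n(q_h)-u^n$, $\varphi^n=vu^n$ and $\chi^n=P_h\varphi^n$. Then $P_hw^0=0$, $\varphi^n\in H^2\cap H_0^1$ and $\|\varphi^n\|_{H^2}\le c\|v\|_{H^2}$. Subtracting the weak form of \eqref{eqn:fde} from \eqref{eqn:fully}, we find
\[
(q_h\nabla w^n+e\nabla u^n,\nabla\chi^n)=-(\Dtau P_hw^n+r^n,\chi^n).
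\]
Consequently,
\begin{align*}
(e\nabla u^n,\nabla\varphi^n)={}&(e\nabla u^n,\nabla(\varphi^n-\chi^n))+(q_h\nabla w^n,\nabla(\varphi^n-\chi^n))-(q_h\nabla w^n,\nabla\varphi^n)\\
&-(r^n,\chi^n)-(\Dtau P_hw^n,\varphi^n)=:\sum_{i=1}^5{\rm I}_i^n .
\end{align*}
Integration by parts and \eqref{eqn:Ph} give
\[
|{\rm I}_1^n|=|(\nabla e\cdot\nabla u^n+e\Delta u^n,\varphi^n-\chi^n)|\le ch^2\big(1+\|\nabla e\cdot\nabla u^n\|\big)\|v\|_{H^2}.
\]
Since $w^n=P_hw^n+(P_hu^n-u^n)$, the inverse inequality gives $\|\nabla w^n\|\le c(h^{-1}\|w^n\|+h)$. With \eqref{eqn:Ph}, this yields
\[
|{\rm I}_2^n|\le c(\|w^n\|+h^2)\|v\|_{H^2}.
\]
As $q_h$ is Lipschitz and $w^n\in H_0^1$, we may integrate by parts in the third term:
\[
{\rm I}_3^n=\big(w^n,\ q_h\Delta\varphi^n+\nabla q^\dag\cdot\nabla\varphi^n+v\nabla e\cdot\nabla u^n+u^n\nabla e\cdot\nabla v\big).
\]
Therefore
\[
|{\rm I}_3^n|\le c\|w^n\|\Big(\big(1+\|\nabla e\cdot\nabla u^n\|\big)\|v\|_{H^2}+\|\nabla e\cdot\nabla v\|\Big).
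\]
By \eqref{eqn:r}, $\tau\sum_n|{\rm I}_4^n|\le c\tau^{(1+\alpha)/2}\|v\|_{H^2}$. For the last term we interchange the order of summation and use Lemma~\ref{lem:cq}:
\[
\Big|\tau\sum_{n=1}^N(T-t_n){\rm I}_5^n\Big|=\Big|\tau\sum_{j=1}^N(P_hw^j,vY^j)\Big|\le c\|w\|_{\ell^2}\|v\|_{L^\infty}.
\]
We sum the first three bounds with the Cauchy--Schwarz inequality and insert all five in \eqref{eqn:quad}.
\end{proof}

We can now prove the main result. It requires no sign condition on $\mu$ and no source condition.

\begin{theorem}\label{thm:main}
Let $d\le3$, let Assumption~\ref{ass:1} hold, let $q_h^*$ solve \eqref{eqn:min}, and suppose that $\eta\le1$.
\begin{itemize}
\item[\rm(i)] If $s=2$, then $|\cQ(q_h^*)|\le c\gamma^{-1}\eta^3$.
\item[\rm(ii)] If Assumption~\ref{ass:2} holds and $s\in\{1,2\}$, then $\cE(q_h^*)\le c\gamma^{-\frac12}\eta^{1+\frac s{s+2}}$.
\end{itemize}
In particular, for the choice
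\begin{equation}\label{eqn:choice}
\gamma\sim\delta^2,\qquad h\le c\delta^{\frac12},\qquad\tau\le c\delta^{\frac2{1+\alpha}},
\end{equation}
we have $|\cQ(q_h^*)|^{1/2}\le c\delta^{1/2}$ in case {\rm(i)} and $\cE(q_h^*)\le c\delta^{s/(s+2)}$ in case {\rm(ii)}.
\end{theorem}
\begin{proof}
Let $e=q_h^*-q^\dag$, $\rho=e/q^\dag$ and $W=W(q_h^*)$. Then $\rho\in W^{1,\infty}$, $\|\rho\|_{L^\infty}\le c$, and $\cQ(q_h^*)=2(L\rho,\rho)$ by \eqref{eqn:L-energy}.

\emph{Step 1: proof of} (i). Let $\tilde q$ be given by Lemma~\ref{lem:jump} for $q_h^*$, and put $\tilde\rho=\tilde q/q^\dag-1$. Since $1/q^\dag\in H^2\cap W^{1,\infty}$, Lemmas~\ref{lem:jump} and~\ref{lem:apriori} give
\begin{equation}\label{eqn:tilde}
\|\tilde\rho\|_{H^2}+\|\nabla e\|_{L^3}+\|\nabla\rho\|_{L^3}\le cM,\qquad \|\rho-\tilde\rho\|+h\|\rho-\tilde\rho\|_{H^1}\le ch^2M .
\end{equation}
For $v\in H^2$ we have $\|\nabla e\cdot\nabla v\|\le\|\nabla e\|_{L^3}\|\nabla v\|_{L^6}\le cM\|v\|_{H^2}$, and this applies to $v=u^n$ as well. Lemma~\ref{lem:key} thus becomes
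\begin{equation}\label{eqn:neg}
|(L\rho,v)|\le c\eta M\|v\|_{H^2}.
\end{equation}
Also $\|L\rho\|\le\|a\|\|\rho\|_{L^\infty}+\|\B\|_{L^6}\|\nabla\rho\|_{L^3}\le cM$. Hence
\[
|\cQ(q_h^*)|\le2|(L\rho,\tilde\rho)|+2\|L\rho\|\|\rho-\tilde\rho\|\le c(\eta+h^2)M^2\le c\gamma^{-1}\eta^3 .
\]

\emph{Step 2: proof of} (ii) \emph{for $s=2$.} Only $\cN$ remains to be bounded. Apply Proposition~\ref{prop:moll}(ii) to $\tilde\rho$, and let $v$ be the resulting function. By \eqref{eqn:tilde} and \eqref{eqn:neg},
\begin{align*}
\cN(q_h^*)&\le|(L\rho,v)|+\|L(\rho-\tilde\rho)\|_{L^1}\|v\|_{L^\infty}+c\eps^2\|\tilde\rho\|_{H^2}+\|m\|\|\rho-\tilde\rho\|\\
&\le c(\eta\eps^{-2}+h+\eps^2)M .
\end{align*}
Since $h\le\eta^{1/2}$, the choice $\eps=\eta^{1/4}$ gives $\cN(q_h^*)\le c\eta^{1/2}M$.

\emph{Step 3: proof of} (ii) \emph{for $s=1$.} Lemma~\ref{lem:lip} and $\tau\sum_nt_n^{-\alpha}\le c$ give $\|\nabla e\cdot\nabla u\|_{\ell^2}\le c\|e\|_{H^1}$. For $0<\eps\le1$,
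\[
\|\rho_\eps\|_{H^2}\le c\eps^{-1}\|e\|_{H^1},\qquad\|\nabla\rho_\eps\|_{L^\infty}\le c\eps^{-1},
\]
where the second bound comes from the box constraint. Lemma~\ref{lem:key} with $v=\rho_\eps$ and Proposition~\ref{prop:moll}(i) now yield
\begin{equation}\label{eqn:Q1}
|\cQ(q_h^*)|\le cW(1+\|e\|_{H^1})\,\eps^{-1}\|e\|_{H^1}+c\eps^2\|e\|_{H^1}^2 .
\end{equation}
The first term on the right is a constant times the product of $W(1+\|e\|_{H^1})\eps^{-2}$ and $\eps\|e\|_{H^1}$. So $|\cQ(q_h^*)|^{1/2}$ is bounded by a constant times their sum. The same bound holds for $\cN(q_h^*)$, by Proposition~\ref{prop:moll}(ii) with $s=1$ and Lemma~\ref{lem:key}. Thus
\begin{equation}\label{eqn:E1}
\cE(q_h^*)\le cW(1+\|e\|_{H^1})\eps^{-2}+c\eps\|e\|_{H^1},\qquad0<\eps\le1 .
\end{equation}
By Lemma~\ref{lem:apriori}, $W\le c\eta$ and $1+\|e\|_{H^1}\le cM$. Taking $\eps=\eta^{1/3}$ finishes the proof.
\end{proof}

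\begin{remark}\label{rem:rough}
Assumption~\ref{ass:2} asks more of $f$ than \cite{JZ21a} does, but the rate of the original scheme improves without it. Let $d\le2$, $s=1$, and let \eqref{eqn:choice} hold. In place of Assumption~\ref{ass:2}, suppose that $\|u(t)\|_{H^{2+\theta}}\le ct^{-\theta\alpha/2}$ for some $\theta\in(0,\frac12)$. This is the regularity on which the proof of \eqref{eqn:JZ} relies. With $p=2/(1-\theta)$, Sobolev embedding gives $\|\nabla u(t)\|_{L^\infty}\le ct^{-\alpha/2}$, $\mu\in L^p$ and $\B\in W_0^{1,p}(\Omega)^d$. The zero extension of $a$ lies in $H^\theta(\R^d)$. Since $\rho$ is bounded in $H^1\cap L^\infty$, we have $\|D_y\rho\|_{L^r}\le c|y|^{2/r}$ for $r\ge2$. H\"older's inequality, with $r=4/(1+\theta)$, $2$ and $2/\theta$ respectively, bounds the three terms in \eqref{eqn:comm} by $c|y|^{1+\theta}$. Hence \eqref{eqn:Q1} is replaced by $|\cQ(q_h^*)|\le c(\delta\eps^{-1}+\eps^{1+\theta})$, which gives
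\[
|\cQ(q_h^*)|^{\frac12}\le c\delta^{\frac{1+\theta}{4+2\theta}},\qquad\text{where }\frac{1+\theta}{4+2\theta}>\frac14 .
\]
The bound $\cN(q_h^*)\le c\delta^{1/3}$ is unchanged, because Proposition~\ref{prop:moll}(ii) with $s=1$ uses only Lemma~\ref{lem:reg}.
\end{remark}

The original penalty reaches the rate $\delta^{1/2}$ if $q^\dag$ is compatible with its natural boundary condition and with the weight. One then takes $\gamma$ larger than $\delta^2$, as is customary for smooth solutions in regularization under conditional stability \cite{EH18}.

\begin{theorem}\label{thm:compat}
Let Assumptions~\ref{ass:1} and~\ref{ass:2} hold, let $u\not\equiv0$, and let $q_h^*$ solve \eqref{eqn:min} with $s=1$. Suppose that the normal derivative of $q^\dag$ vanishes on $\partial\Omega$, and that for some $C>0$ one of the following holds:
\begin{itemize}
\item[\rm(a)] $|\Delta q^\dag|\le Cm$ a.e.\ in $\Omega$;
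\item[\rm(b)] $\mu\ge0$ and $\Delta q^\dag=\mu^{1/2}\zeta$ with $\|\zeta\|\le C$.
\end{itemize}
If $\gamma\sim\delta^{3/2}$, $h\le c\delta^{1/2}$ and $\tau\le c\delta^{2/(1+\alpha)}$, then for all sufficiently small $\delta$,
\[
\cE(q_h^*)\le c\delta^{\frac12},\qquad\|q_h^*-q^\dag\|_{H^1}\le c\delta^{\frac14}.
\]
Here $c$ and the threshold for $\delta$ also depend on $C$ and on a lower bound for $\int_\Omega m\d x$.
\end{theorem}
\begin{proof}
We keep the notation of the previous proof and write $\cE=\cE(q_h^*)$. By Green's formula, every $q\in H^1$ satisfies
\[
\|\nabla q\|^2-\|\nabla q^\dag\|^2=\|\nabla(q-q^\dag)\|^2-2(\Delta q^\dag,q-q^\dag).
\]
For $q=q_I$ the right-hand side is $O(h^2)$ by \eqref{eqn:Ih}. For $q=q_h^*$, either of (a) and (b) gives $|(\Delta q^\dag,e)|\le c\cE$. Subtracting $\gamma\|\nabla q^\dag\|^2$ from both sides of \eqref{eqn:compare}, we see that $X=W+\gamma^{1/2}\|\nabla e\|$ satisfies
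\begin{equation}\label{eqn:X}
X^2\le c(\delta^2+\gamma\cE).
\end{equation}
Let $\bar e$ be the mean of $e$. Then $|\bar e|\int_\Omega m\d x\le c\cN(q_h^*)+\|m\|\|e-\bar e\|$, and $\int_\Omega m\d x>0$ because $u\not\equiv0$. Poincar\'e's inequality therefore gives
\begin{equation}\label{eqn:poinc}
\|e\|_{H^1}\le c(\|\nabla e\|+\cE).
\end{equation}
For the present parameters $M\le c$, so $\|e\|_{H^1}\le c$. Now \eqref{eqn:E1} with $\eps=\delta^{1/4}$ and \eqref{eqn:poinc} yield $\cE\le c\delta^{-1/2}X+c\delta^{1/4}\cE$. Thus $\cE\le c\delta^{-1/2}X$ for small $\delta$. Inserting this in \eqref{eqn:X} gives $X^2\le c(\delta^2+\delta X)$, that is, $X\le c\delta$. Both assertions follow, the second by \eqref{eqn:poinc}.
\end{proof}

To remove the weight, earlier works impose the positivity condition
\begin{equation}\label{eqn:pos}
\mu(x)\ge c\dist(x)^\beta\quad\text{a.e.\ in }\Omega,\qquad\text{for some }\beta\ge0 .
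\end{equation}
Sign conditions on $f$ and $u_0$ that imply \eqref{eqn:pos} with $\beta=2$ are given in \cite[Section 3]{JZ23}. Under \eqref{eqn:pos}, the compatibility conditions of Theorem~\ref{thm:compat} hold, for example, whenever $q^\dag$ is constant near $\partial\Omega$. The second part of the next corollary does not use \eqref{eqn:pos}.

\begin{corollary}\label{cor:unweighted}
Let $q_h^*$ solve \eqref{eqn:min} with the parameters \eqref{eqn:choice}, and let $\delta$ be sufficiently small.
\begin{itemize}
\item[\rm(i)] Suppose that \eqref{eqn:pos} holds. If $s=2$, then $\|q_h^*-q^\dag\|\le c\delta^{\frac2{4+\beta}}$. If $s=1$ and Assumption~\ref{ass:2} holds, then $\|q_h^*-q^\dag\|\le c\delta^{\frac2{3(2+\beta)}}$.
\item[\rm(ii)] Let Assumption~\ref{ass:2} hold. Suppose that for some $\kappa>0$ and all $\lambda>0$, the set $\{x\in\Omega:|\nabla u_0(x)|\le\lambda\}$ has measure at most $c\lambda^\kappa$. Then
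\[
\|q_h^*-q^\dag\|_{L^1}\le c\delta^{\frac s{s+2}\cdot\frac\alpha{1+\alpha}\cdot\frac\kappa{2+\kappa}}.
\]
\end{itemize}
\end{corollary}
\begin{proof}
(i) Place the origin at the center of a ball of radius $r_0$ contained in $\Omega$. Let $0<l\le\frac14$ and $\Omega_l=\{x\in\Omega:\dist(x)\ge r_0l\}$. By convexity, $(1-l)\Omega$ and $(1-2l)\Omega$ lie in $\Omega_l$. Taylor's formula along rays gives
\[
\|\psi-\psi((1-l)\,\cdot)\|\le cl\|\psi\|_{H^1},\qquad\|\psi-2\psi((1-l)\,\cdot)+\psi((1-2l)\,\cdot)\|\le cl^2\|\psi\|_{H^2}.
\]
Hence $\|\psi\|\le c\|\psi\|_{L^2(\Omega_l)}+cl^s\|\psi\|_{H^s}$. Take $\psi=\rho$ if $s=1$ and $\psi=\tilde\rho$ if $s=2$. By \eqref{eqn:pos}, \eqref{eqn:tilde} and Theorem~\ref{thm:main},
\[
\|\rho\|\le c\big(l^{-\frac\beta2}\delta^{\frac s{s+2}}+l^s+\delta\big).
\]
It remains to choose $l$ with $l^{s+\beta/2}=\delta^{s/(s+2)}$.

(ii) By \eqref{eqn:reg}, $\|\nabla(u(r)-u_0)\|^2\le cr^\alpha$. Multiply the inequality $|\nabla u_0|^2\le2|\nabla u(r)|^2+2|\nabla(u(r)-u_0)|^2$ by $|\rho|$, integrate over $\Omega$, and average over $r\in(0,t)$ with $t\le T/2$. This gives
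\[
\int_\Omega|\rho||\nabla u_0|^2\d x\le c\big(t^{-1}\cN(q_h^*)+t^\alpha\big)\le c\big(t^{-1}\delta^{\frac s{s+2}}+t^\alpha\big).
\]
Moreover, $\|\rho\|_{L^1}\le\lambda^{-2}\int_\Omega|\rho||\nabla u_0|^2\d x+c\lambda^\kappa$. Optimizing first in $t$ and then in $\lambda$ proves the claim.
\end{proof}

For $\beta=2$, part (i) gives the exponents $1/3$ and $1/6$, whereas the earlier exponent $1/(4(1+\beta))$ equals $1/12$. The measure condition in (ii) involves only the known initial state. It holds for some $\kappa>0$ whenever $u_0\not\equiv0$ is real analytic near $\overline\Omega$.

\section{Optimality of the rates}\label{sec:lower}
We now show that the exponent $1/2$ cannot be raised, even for a constant source and a nonnegative weight $\mu$. Fix a constant $q_0\in(c_0,c_1)$, let $f\equiv1$, and let $u_0\in H^2\cap H_0^1$ solve $-q_0\Delta u_0=1$. Then $u(q_0)\equiv u_0$. We write $\cQ(q;q^\dag)$ and $\cN(q;q^\dag)$ to display the exact coefficient in \eqref{eqn:weights}--\eqref{eqn:measures}.

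For $d\ge2$ we use a perturbation that oscillates across the flow lines of $\nabla u_0$. Oscillatory perturbations also appear in the study of terminal data by Lin and Lin \cite{LL26}. For $d=1$ we use an even bump at the critical point of $u_0$; the same device appears for $d\ge2$ in \cite{LCH26}.

\begin{theorem}\label{thm:lower}
For these data there are $C,c,\delta_0>0$ with the following property. For each $\delta\in(0,\delta_0]$ there is a smooth $q_1\in\Uad$, equal to $q_0$ near $\partial\Omega$, such that
\[
\|u(q_1)-u(q_0)\|_{L^2(0,T;L^2(\Omega))}\le\delta,\qquad
\|q_1\|_{W^{2,\infty}}\le C\ \text{ if }d\ge2,\qquad\|q_1\|_{H^2}\le C\ \text{ if }d=1 .
\]
The weights $\mu$ of $q_0$ and $q_1$ are nonnegative, and every $q\in L^\infty(\Omega)$ satisfies
\[
\max_{i=0,1}\cQ(q;q_i)^{\frac12}\ge c\delta^{\frac12},\qquad\text{and, if }d\ge2,\qquad\max_{i=0,1}\cN(q;q_i)\ge c\delta^{\frac12}.
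\]
\end{theorem}
\begin{proof}
We take $q_1=q_0+p$, where $p$ depends on a small $\eps>0$ and is supported in a fixed closed ball $D\subset\Omega$. With $G=\nabla\cdot(p\nabla u_0)$, we first arrange that
\begin{equation}\label{eqn:pert}
\|p\|\ge c\eps^2,\qquad\|G\|_{L^\infty}\le c\eps^{\frac32},\qquad|(G,\psi)|\le c\eps^4\|\psi\|_{H^2}\quad\text{for all }\psi\in H^2 .
\end{equation}

Let $d\ge2$. The function $u_0$ is smooth, positive and nonconstant in $\Omega$. By the flow box theorem, there are a closed ball $D$ and a smooth function $\Phi$ near $D$ such that $\nabla u_0\ne0$, $\nabla\Phi\ne0$ and $\nabla u_0\cdot\nabla\Phi=0$ on $D$. For a nonzero smooth $\vartheta$ supported in the interior of $D$, let $p=\eps^2\vartheta\sin(\Phi/\eps)$. Then
\[
\|p\|_{W^{2,\infty}}\le c,\qquad G=\eps^2\,\nabla\cdot(\vartheta\nabla u_0)\sin(\Phi/\eps).
\]
Two integrations by parts along the field $\nabla\Phi/|\nabla\Phi|^2$ give the last bound in \eqref{eqn:pert}. Since $|\sin(\Phi/\eps)|\ge\frac12(1-\cos(2\Phi/\eps))$ and the cosine tends weakly to zero, $\|p\|_{L^1}\ge c\eps^2$ for small $\eps$. So \eqref{eqn:pert} holds.

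Let $d=1$. Put the origin at the midpoint of $\Omega$, so that $u_0'=-x/q_0$, and center $D$ there. For a nonzero even $\vartheta\in C_c^\infty(-1,1)$, let $p=\eps^{3/2}\vartheta(x/\eps)$. Then $\|p\|_{H^2}\le c$ and $\|p\|=c\eps^2$. The odd function $y\vartheta(y)$ has a compactly supported primitive $\Theta$, and
\[
G=-q_0^{-1}\eps^{\frac72}\frac{{\rm d}^2}{{\rm d}x^2}\big[\Theta(x/\eps)\big].
\]
Again \eqref{eqn:pert} follows.

In both cases $q_1\in\Uad$ for small $\eps$, with a uniform Lipschitz bound. Let $A_1$ and $F_1(t)$ be the operators $A$ and $F(t)$ for $q_1$. The difference $w=u(q_1)-u_0$ solves $\Dal w+A_1w=G$ with $w(0)=0$, so
\[
w(t)=(I-F_1(t))A_1^{-1}G .
\]
By duality, the uniform $H^2$ regularity of $A_1$ and \eqref{eqn:pert}, we have $\|w(t)\|\le c\|A_1^{-1}G\|\le c\eps^4$. Choosing $\eps$ to be a small multiple of $\delta^{1/4}$ makes the two states $\delta$-close.

It remains to bound the weights $m_i$ and $\mu_i$ of $q_i$ from below. The function $E_{\alpha,1}(-x)$ is the Laplace transform of a probability measure \cite{Pol48}. Thus $F_1(t)$ is an average of the operators $e^{-rA_1}$, $r\ge0$, and is a contraction on $L^\infty$. For small $\eps$ it follows that
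\[
A_1u(q_1)=1-F_1(t)G\ge\tfrac12,\qquad\|A_1w(t)\|_{L^\infty}\le c\eps^{\frac32}.
\]
The first inequality and the maximum principle give $u(q_1)\ge0$. The second inequality and interior $W^{2,4}$ estimates give $\|w(t)\|_{W^{1,\infty}(D)}\le c\eps^{3/2}$, uniformly in $t$. Hence, for $i=0,1$, we have $\mu_i\ge m_i\ge0$ in $\Omega$ and $\mu_i\ge c$ on $D$. If $d\ge2$, then also $m_i\ge c$ on $D$. By the triangle inequality,
\[
\cQ(q;q_0)^{\frac12}+\cQ(q;q_1)^{\frac12}\ge c\|p\|\ge c\eps^2 .
\]
For $d\ge2$ we get in the same way $\cN(q;q_0)+\cN(q;q_1)\ge c\|p\|_{L^1}\ge c\eps^2$.
\end{proof}

The observation $z^\delta=u(q_0)$ satisfies \eqref{eqn:noise} for both $q_0$ and $q_1$. Whatever a method returns from it, the error is at least $c\delta^{1/2}$ for one of the two coefficients. Both satisfy Assumption~\ref{ass:1} uniformly in $\delta$, so Theorem~\ref{thm:main}(i) is of optimal order for $d=1,2,3$. For $d\ge2$ they are bounded in $W^{2,\infty}$, the class used in \cite{JZ21a}, and satisfy the hypotheses of Theorem~\ref{thm:compat}(a) uniformly. Thus Theorem~\ref{thm:main}(ii) with $s=2$ and Theorem~\ref{thm:compat} are also of optimal order for $d=2,3$.

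\begin{remark}
For $d\ge2$, take $p=\eps\vartheta\sin(\Phi/\eps)$ instead. Then $q_1$ is bounded in $W^{1,\infty}$ and the states differ by $O(\eps^3)$, while $\cQ(q_1;q_0)^{1/2}\ge c\eps$ and $\cN(q_1;q_0)\ge c\eps$. So $1/3$ is the best exponent that can be deduced from the size of the residual and an $H^1$ bound on the reconstruction alone.
\end{remark}

\section{Conclusions}\label{sec:concl}
For distributed data, the optimal worst-case rate in the weighted error measure of \cite{JZ21a} is $\delta^{1/2}$. Linear finite elements attain it once gradient jumps are penalized. For smoother sources, the plain $H^1$ penalty gives $\delta^{1/3}$, and $\delta^{1/2}$ for compatible coefficients. For such sources the same rates hold in $L^1$ with the nonnegative weight $m$.

Some questions are not settled here. We do not know whether the plain $H^1$ penalty attains $\delta^{1/2}$ without the compatibility condition. The lower bound concerns the worst case over problem data, and faster rates may hold when the direction of $\nabla u$ varies enough in time. We do not claim that the exponents in Corollary~\ref{cor:unweighted} are sharp. Finally, the bound on ${\rm I}_5^n$ in Lemma~\ref{lem:key} uses the whole history of the state, so the terminal data problems of \cite{JLQZ24,HJZ26} require a further argument.

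\appendix
\section{Proof of Lemma~\ref{lem:cq}}\label{app:cq}
Both estimates use $b_j^{(\alpha)}=b_j^{(\alpha-1)}-b_{j-1}^{(\alpha-1)}$, where $b_{-1}^{(\alpha-1)}=0$. This relation gives
\[
\Dtau(u^n-u_0)=\tau^{-\alpha}\sum_{j=1}^nb_{n-j}^{(\alpha-1)}(u^j-u^{j-1}).
\]
Therefore
\[
r^n=\int_0^{t_n}\omega(t_n-t)u'(t)\d t,\qquad
\omega(t)=\tau^{-\alpha}b_j^{(\alpha-1)}-\frac{t^{-\alpha}}{\Gamma(1-\alpha)}\quad\text{for }t_j<t<t_{j+1}.
\]
By \eqref{eqn:stirling}, $|\omega(t)|\le c\min(t^{-\alpha},\tau t^{-1-\alpha})$. For $j\ge1$, again by \eqref{eqn:stirling}, the primitive $\omega_1(t)=\int_0^t\omega$ satisfies
\[
|\omega_1(t_j)|=\Big|\tau^{1-\alpha}b_{j-1}^{(\alpha-2)}-\frac{t_j^{1-\alpha}}{\Gamma(2-\alpha)}\Big|\le c\tau t_j^{-\alpha}.
\]
The bound on $\omega$ extends this to $|\omega_1(t)|\le c\tau t^{-\alpha}$ for all $t>0$. We split the integral at $t_n/2$ and integrate by parts in the second half:
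\[
r^n=\int_0^{t_n/2}\omega(t_n-t)u'(t)\d t+\omega_1(t_n/2)u'(t_n/2)+\int_{t_n/2}^{t_n}\omega_1(t_n-t)u''(t)\d t .
\]
By \eqref{eqn:reg}, each term has norm at most $c\tau t_n^{-1}$.

Next let $y^n=(T-t_n)u^n$. Then $y^N=0$, and $\|y^n-y^{n+1}\|\le c\tau t_n^{\alpha-1}$ for $1\le n<N$ by \eqref{eqn:reg}. Summation by parts and \eqref{eqn:stirling} give
\[
\|Y^j\|=\Big\|\tau^{-\alpha}\sum_{n=j}^{N-1}b_{n-j}^{(\alpha-1)}(y^n-y^{n+1})\Big\|\le c\tau\sum_{n=j}^{N-1}t_{n-j+1}^{-\alpha}t_n^{\alpha-1}.
\]
Let $\nu=\min(\frac14,1-\alpha)$. Since $t_n\ge\max(t_j,t_{n-j+1})$, we have $t_n^{\alpha-1}\le t_j^{-\nu}t_{n-j+1}^{\alpha-1+\nu}$. Hence
\[
\|Y^j\|\le ct_j^{-\nu}\,\tau\sum_{i=1}^Nt_i^{\nu-1}\le ct_j^{-\nu}.
\]
As $2\nu<1$, it follows that $\|Y\|_{\ell^2}\le c$. \qed

\end{document}
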